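# A short construction of a minimal lamination containing every surface without isolated planar ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarez and Brum constructed a minimal lamination by hyperbolic surfaces whose generic leaf is a Cantor tree, and in which every noncompact orientable surface without isolated planar ends occurs as a leaf. We give a short, self-contained proof of their theorem. It uses one operation on graphs, attaching a tree to a set of free half-edges, and the fact that a partial bijection between finite sets of equal size extends to a bijection.

## 1. Introduction

As in [AB], surfaces are connected and orientable. An end of a surface is *nonplanar*, or *accumulated by genus*, if all its neighbourhoods have positive genus. A noncompact surface without boundary satisfies **condition $(\ast)$** if all its isolated ends are nonplanar. The *Cantor tree* is the sphere minus a Cantor set. A lamination is *minimal* if all its leaves are dense.

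**Theorem** (Alvarez–Brum [AB]). *There is a compact minimal lamination $\mathcal L$ by hyperbolic surfaces such that:*

1. *the generic leaf is a Cantor tree, that is, the leaves homeomorphic to the Cantor tree fill a residual subset of $\mathcal L$;*
2. *every noncompact surface satisfying $(\ast)$ is homeomorphic to a leaf of $\mathcal L$.*

As in [AB], our $\mathcal L$ is the inverse limit of a tower of finite coverings of a closed surface of genus two.

**Previous work.** Alvarez, Brum, Martínez and Potrie [ABMP] built a minimal hyperbolic lamination whose generic leaf is a disc and which contains all noncompact surfaces. Alvarez and Brum [AB] showed that $(\ast)$ is necessary when the generic leaf is not a disc, and proved the theorem above. Gusmão and Meniño Cotón [GM] realized any *countable* family of surfaces satisfying $(\ast)$ in a minimal foliation of a closed 3-manifold whose generic leaf is a Cantor tree. For all the uncountably many surfaces at once, the proof in [AB] is the only one I know.

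That proof first encodes the surfaces in a forest of decorated graphs, and then realizes the forest in a tower, up to collapsing subgraphs, by several kinds of surgery. The encoding needs a technical lemma on partitions of end spaces. Surfaces with finitely many ends need separate models, depending on the parity of the number of ends. Surfaces of finite positive genus need a modification of the tower.

**What is new.** The contribution of this paper is the proof, which reverses this order. We build the tower first, without reference to any surface. At each level we take every connected proper subgraph and every partition of its free half-edges, attach a tree to each block, and put all the results in the next covering. A given surface is found afterwards, by subdividing its end space to fit whatever trees were attached. The shape of the trees therefore does not matter, and none of the devices in the previous paragraph is needed.

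The framework of thickening a tower of graphs and reading off leaves from chains of lifted subgraphs is that of [AB]; see also [ABMP, CFL]. The completion step in Lemma 2 is the classical argument for Marshall Hall's theorem [H, S]. Both are proved here.

**Background used.** The space of ends $E$ of a noncompact surface is homeomorphic to a nonempty closed subset of $\{0,1\}^{\mathbb N}$. It is a Cantor set if it has no isolated points. The nonplanar ends form a closed subset $E_0$, which is empty exactly when the genus is finite. We use the Kerékjártó–Richards classification [R]: *two noncompact orientable surfaces without boundary are homeomorphic if they have the same genus and homeomorphic pairs $(E,E_0)$.*

## 2. Two lemmas on graphs

Let $F$ be the free group on $a,b$. The *letters* are $a^{\pm1},b^{\pm1}$. A word is *positive* if it uses only $a$ and $b$.

A *graph* is a directed graph with edges labelled $a$ or $b$, in which each vertex has at most one outgoing and at most one incoming edge with each label. Loops and multiple edges are allowed, and subgraphs need not be induced. Connectedness and the first Betti number $b_1$ refer to the underlying undirected graph. If an edge labelled $s$ goes from $v$ to $w$, we write $vs=w$ and $ws^{-1}=v$.

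A *stub*, or free half-edge, of a graph $A$ is a pair $(v,s)$ of a vertex and a letter such that $vs$ is undefined in $A$. Let $\partial A$ be the set of stubs. A graph without stubs is *complete*. A complete graph is the same thing as a set with a right $F$-action, and its components are the orbits.

Let $\Gamma$ be a finite connected complete graph. A *graph over $\Gamma$* is a graph $A$ with a map of vertices $p:A\to\Gamma$ such that $p(vs)=p(v)s$ whenever $vs$ is defined. Two stubs $(v,s)$ and $(w,s^{-1})$ *match* if $p(v)s=p(w)$. We may then join them by an edge, setting $vs=w$, and the result is still a graph over $\Gamma$.

**Lemma 1 (attaching a tree).** *Let $A$ be a finite graph over $\Gamma$ and let $P\subseteq\partial A$ be nonempty. One can enlarge $A$, as a graph over $\Gamma$, by adding a finite tree $T$ disjoint from $A$ and one edge from each stub in $P$ to $T$, so that at least four stubs remain on $T$.*

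*Proof.* Fix a vertex $o\in\Gamma$, and an integer $N\ge1$ such that $a^N$ and $b^N$ act trivially on $\Gamma$. Since $a^{-1},b^{-1}$ act as $a^{N-1},b^{N-1}$, positive words act transitively on $\Gamma$.

Write $P=\{(v_i,s_i):1\le i\le k\}$. Choose a positive word $u_i$ with $o\,a^ib\,u_i=p(v_i)$. Let $t_i$ be the element of $\{a,b\}$ different from $s_i^{\pm1}$, and put
$$w_i=a^i\,b\,u_i\,t_i^{N}s_i^{-N}.$$
This word is reduced, ends in $s_i^{-1}$, and satisfies $ow_i=p(v_i)$. Because of the initial segments $a^ib$, no $w_i$ is a prefix of another.

Let $T$ be the subtree of the Cayley graph of $F$ spanned by the proper prefixes of the words $w_i$, including the empty word $1$. It is a graph over $\Gamma$ via $w\mapsto ow$. Since $w_is_i\in T$ and $w_i\notin T$, the pair $(w_is_i,s_i^{-1})$ is a stub of $T$. It matches $(v_i,s_i)$, because $ow_is_i=p(v_i)s_i$. These $k$ stubs of $T$ are distinct, so we can join each to its match. The four stubs $(1,a^{-1})$, $(1,b)$, $(1,b^{-1})$ and $(a,b^{-1})$ remain. ∎

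**Lemma 2 (completion).** *Let $B_1,\dots,B_m$ be finite connected graphs over $\Gamma$, each having a stub. Then some finite connected complete graph over $\Gamma$ contains them as disjoint subgraphs, compatibly with the maps to $\Gamma$.*

*Proof.* Apply Lemma 1 to their disjoint union, with $P$ consisting of one stub from each $B_i$. This gives a finite connected graph $B$ over $\Gamma$. Add isolated vertices until all the fibres $p^{-1}(x)$, $x\in\Gamma$, have the same size.

For $x\in\Gamma$ and $s\in\{a,b\}$, the edges labelled $s$ define a partial bijection from $p^{-1}(x)$ to $p^{-1}(xs)$. Add edges so as to extend each of these to a bijection. The result is a finite complete graph over $\Gamma$. Take its component containing $B$. ∎

## 3. The lamination

### The tower

Let $\Gamma_0$ be the complete graph with one vertex. Suppose that the finite connected complete graph $\Gamma_n$ has been defined. Consider all pairs $(A,\pi)$, where $A$ is a connected subgraph of $\Gamma_n$ with $\partial A\neq\emptyset$, and $\pi$ is a partition of $\partial A$ into nonempty blocks.

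For each such pair, regard $A$ as a graph over $\Gamma_n$ by inclusion, and use Lemma 1 to attach one tree $T_P$ to each block $P\in\pi$. Fix the result and call it $A^\pi$. It is a finite connected graph over $\Gamma_n$. All its stubs lie on the trees $T_P$, at least four on each.

There are finitely many pairs $(A,\pi)$. By Lemma 2 we may therefore define:

> $\Gamma_{n+1}$ is a finite connected complete graph over $\Gamma_n$ that contains all the graphs $A^\pi$.

The maps $p_n:\Gamma_{n+1}\to\Gamma_n$ are $F$-equivariant. So $F$ acts by homeomorphisms on the inverse limit of the vertex sets,
$$X=\varprojlim\Gamma_n ,$$
which is compact, metrizable and totally disconnected. Every orbit is dense, because $F$ is transitive on each $\Gamma_n$.

### Thickening

Cut a closed hyperbolic surface $\Sigma$ of genus two along two disjoint simple closed geodesics to obtain a four-holed sphere $D$. Index its boundary circles $c_s$ by the four letters, so that $\Sigma$ is recovered by gluing $c_s$ to $c_{s^{-1}}$.

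For a graph $A$, take a copy $D\times\{v\}$ of $D$ for each vertex $v$. Whenever $vs$ is defined, glue $c_s\times\{v\}$ to $c_{s^{-1}}\times\{vs\}$ as in $\Sigma$. Call the result $S(A)$. If $A$ is connected, $S(A)$ is a connected orientable surface with one boundary circle for each stub, and
$$\operatorname{genus}S(A)=b_1(A).\tag{1}$$
Indeed, if $A$ has $k$ vertices and $l$ edges, then $S(A)$ has Euler characteristic $-2k$ and $4k-2l$ boundary circles, so its genus is $l-k+1$. The infinite case follows by exhaustion.

Define $\mathcal L=S(X)$, topologized as a quotient of the compact space $D\times X$. Equivalently, $\mathcal L=\varprojlim S(\Gamma_n)$. This is a bundle over $\Sigma$ with fibre $X$ and locally constant transition maps, hence a compact lamination. Its leaves are the surfaces $S(O)$, where $O$ runs over the orbits in $X$. They cover $\Sigma$, so the metric of $\Sigma$ makes $\mathcal L$ a lamination by hyperbolic surfaces. It is minimal because every orbit is dense.

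## 4. The leaves

Let $A_0\subset\Gamma_0$ be the single vertex with no edges. It has four stubs. Given $A_n\subset\Gamma_n$, we are free to choose **any** partition $\pi_n$ of $\partial A_n$ and to put
$$A_{n+1}=A_n^{\pi_n}\subset\Gamma_{n+1}.$$
Identify $A_n$ with its copy in $A_n^{\pi_n}$, and let $L$ be the increasing union of the graphs $A_n$.

**Lemma 3.** *For every sequence of choices, $L$ is isomorphic to an orbit in $X$. Hence $S(L)$ is homeomorphic to a leaf of $\mathcal L$.*

*Proof.* The graph $L$ is connected. It is complete, because every stub of $A_n$ is used in $A_{n+1}$. So $L$ is a transitive $F$-set.

A vertex $v$ of $L$ lies in $A_n$ for all large $n$, and so determines a vertex $x_n\in\Gamma_n$. The map $A_n^{\pi_n}\to\Gamma_n$ extends the inclusion of $A_n$, so $p_n(x_{n+1})=x_n$. Thus the $x_n$ determine a point $\varphi(v)\in X$. Any two vertices of $L$, and any edge, lie in $A_n$ for all large $n$. Since $A_n$ is a subgraph of $\Gamma_n$, the map $\varphi$ is injective and equivariant. ∎

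We only use *nested* sequences of partitions. This means that each block $Q\in\pi_{n+1}$ lies on a single tree $T_P$, $P\in\pi_n$. We then call $Q$ a *child* of $P$. Every block has a child, and sending a child to its parent defines a map $\pi_{n+1}\to\pi_n$.

**Lemma 4.** *For a nested sequence:*

1. *the genus of $S(L)$ is $\sum_n\sum_{P\in\pi_n}(|P|-1)$;*
2. *the space of ends of $S(L)$ is $\varprojlim\pi_n$;*
3. *an end $(P_n)$ is planar if and only if, for some $n$, all proper descendants of $P_n$ are singletons.*

*Proof.* Attaching a tree to a connected graph by $k$ edges raises $b_1$ by $k-1$. Together with formula (1), this proves the first claim.

For a block $P$, let $C_P$ be the subgraph of $L$ induced on $T_P$ and the trees $T_Q$ of all descendants $Q$ of $P$. By nestedness, all the edges attaching $T_Q$ go to the tree of its parent. So when the vertices of $A_n$ are deleted from $L$, the remaining components are exactly the graphs $C_P$, $P\in\pi_n$.

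The compact surfaces $S(A_n)$ exhaust $S(L)$, and the components of $S(L)\setminus S(A_n)$ are the interiors of the surfaces $S(C_P)$, $P\in\pi_n$. Inclusion of components is the child relation. This proves the second claim.

Finally, the count used for the first claim shows that $S(C_P)$ has genus $\sum_Q(|Q|-1)$, summed over the proper descendants $Q$ of $P$. This proves the third. ∎

### Proof of part 2 of the Theorem

Let $Z$ be a noncompact surface satisfying $(\ast)$, with space of ends $E\subseteq\{0,1\}^{\mathbb N}$ and set of nonplanar ends $E_0$. By Lemma 3 and the classification of surfaces, it suffices to find a nested sequence for which $S(L)$ has the same invariants as $Z$.

**Finite genus $g$.** Here $E_0=\emptyset$, so $E$ is a Cantor set by $(\ast)$. For $n<g$, let $\pi_n$ consist of singletons and exactly one pair of stubs, taken on a single tree if $n\geq1$. For $n\ge g$, let $\pi_n$ consist of singletons. By Lemma 4, $S(L)$ has genus $g$. Every block has at least three children, so $\varprojlim\pi_n$ is a Cantor set, as required.

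**Infinite genus.** Here $E_0\neq\emptyset$. We choose $\pi_n$ inductively, together with a partition $(U_P)_{P\in\pi_n}$ of $E$ into nonempty clopen sets, so that:

- (a) $U_Q\subseteq U_P$ whenever $Q$ is a child of $P$;
- (b) for $P\in\pi_n$, all points of $U_P$ have the same first $n$ coordinates;
- (c) $|P|\ge2$ if and only if $U_P$ meets $E_0$.

Start with the single block $P=\partial A_0$ and $U_P=E$. Suppose that $\pi_n$ has been chosen, which determines $A_{n+1}$. For each $P\in\pi_n$, let $m\ge4$ be the number of stubs of $A_{n+1}$ on $T_P$. Split $U_P$ according to the $(n+1)$-st coordinate into one or two nonempty clopen pieces. Then distribute the $m$ stubs as follows.

- *If $U_P$ meets $E_0$,* give exactly one stub to a piece that misses $E_0$, and at least two to each piece that meets $E_0$. All $m$ stubs can be distributed in this way, because $m\ge4$ and at least one piece meets $E_0$.
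- *If $U_P$ misses $E_0$,* it has no isolated points, by $(\ast)$. So we can subdivide the pieces further into a total of exactly $m$ nonempty clopen pieces. Give one stub to each.

The stubs given to a piece form a block $Q$ of $\pi_{n+1}$, and $U_Q$ is that piece. The resulting sequence is nested and satisfies (a)–(c).

For $e\in E$, let $P_n(e)\in\pi_n$ be the block with $e\in U_{P_n(e)}$. By (a), the formula $h(e)=(P_n(e))_n$ defines a map
$$h:E\longrightarrow\varprojlim\pi_n .$$
It is continuous because the sets $U_P$ are clopen, and injective by (b). It is surjective because a decreasing sequence of nonempty compact sets has nonempty intersection. So $h$ is a homeomorphism from $E$ onto the space of ends of $S(L)$.

If $e\in E_0$, then no $P_n(e)$ is a singleton, by (c). So $h(e)$ is nonplanar, by Lemma 4. If $e\notin E_0$, then some $U_{P_n(e)}$ misses the closed set $E_0$, by (b). By (a) and (c), all descendants of this $P_n(e)$ are singletons, so $h(e)$ is planar. Thus $h(E_0)$ is the set of nonplanar ends of $S(L)$. In particular $S(L)$ has infinite genus, and it is homeomorphic to $Z$. ∎

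### Proof of part 1 of the Theorem

In the case $g=0$ above, $L$ is a complete tree, that is, the Cayley graph of $F$, and $S(L)$ is the Cantor tree. So $X$ contains a free orbit, by Lemma 3.

We finish with the standard Baire argument. For each $w\in F\setminus\{1\}$, the open set $\{x\in X:xw\ne x\}$ contains this orbit and is therefore dense. The intersection $R$ of these countably many sets is residual, and it is the union of the free orbits. The leaves $S(O)$ with $O\subseteq R$ are all Cantor trees. In each bundle chart their union has the form $(\text{disc})\times R$, so it is residual in $\mathcal L$. ∎

## 5. Complements

**The transversal is a Cantor set.** If one point of $X$ were isolated, all would be, since every orbit is dense. Then $X$ would be finite, whereas it contains a free orbit.

**The Cantor tree with handles.** The same space $X$ gives the corollary that [AB] draws from the Theorem. Take $\Sigma$ of genus three, so that $D$ is a four-holed torus. The spaces of ends in Lemma 4 do not change, but now every end is nonplanar. Using the infinite genus construction with $E_0=E$, we obtain a minimal hyperbolic lamination containing every noncompact surface all of whose ends are nonplanar. Its generic leaf has a Cantor set of ends, all nonplanar.
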